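\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\OX}{\widetilde{\mathcal{O}}_{\X}}
\newcommand{\AR}{\widetilde{\mathcal{A}}_R(\X)}
\newcommand{\AK}{\widetilde{\mathcal{A}}_K(\X)}
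\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Simple subshift algebras]{The structure of simple subshift algebras, with a classification of their C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the unital C*-algebra of a subshift over an arbitrary alphabet is simple if and only if the subshift is infinite and compactly cofinal. In that case it is either purely infinite or AF, and a combinatorial condition decides which. We then determine the simple C*-algebras that arise from countable alphabets. They are exactly the infinite-dimensional simple unital AF algebras and the unital UCT Kirchberg algebras with free $K_1$-group, and each of them arises from a subshift on two letters. The simplicity criterion also holds for subshift algebras over a field, and the same condition decides whether these are purely infinite or stably finite.
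\end{abstract}

\maketitle

\section{Introduction}

A one-sided subshift $\X$ gives rise to a unital algebra $\AR$ over any commutative ring $R$, and to a unital C*-algebra $\OX$ \cite{B1,B2}. For finite alphabets, $\OX$ is Carlsen's algebra \cite{Car}. These algebras lie between two classes that behave differently. A simple graph C*-algebra is AF or purely infinite \cite{KPR}, whereas a simple labelled graph C*-algebra may be neither \cite{JKKP}. It is therefore natural to ask when a subshift algebra is simple, whether the dichotomy holds for it, and which simple algebras occur.

Dokuchaev and Exel answered the first question for finite alphabets \cite{DE}. Boava, de Castro, Gon\c{c}alves and van Wyk proved that, over a field, $\AR$ is simple exactly when $\X$ is compactly cofinal and satisfies condition (L). They obtained the corresponding result for $\OX$ when the alphabet is countable \cite[Theorems~5.25 and~5.27]{B3}. On the second question, pure infiniteness is known for minimal surjective non-injective local homeomorphisms of compact metric spaces of finite dimension \cite{CT,GHK}. More recently, Liu, Ma and Wu proved comparison for $\sigma$-compact minimal amenable ample groupoids with compact unit space, and deduced pure infiniteness in the absence of invariant measures \cite{LMW}. Wei showed that $\OX$ has finite nuclear dimension for every finite alphabet \cite{Wei}. These results separate the purely infinite case from the stably finite case, but they do not identify the algebras. On the third question we know only of computations for particular families, such as \cite{Mat}.

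In this paper we strengthen the simplicity theorems of \cite{B3} to a classification. After some preliminaries in Section~2, we show in Section~3 that condition (L) can be replaced by the requirement that $\X$ be infinite, and that countability of the alphabet is not needed (Theorem~\ref{simple}). This step is elementary.

In Section~4, we construct towers with arbitrarily small base. They give $\JS$-stability directly, by a method modelled on Kerr's \cite{Kerr}. We make no claim of novelty for $\JS$-stability itself, in view of \cite{LMW,MW,Wei}. In Section~5, we prove that a simple $\OX$ is purely infinite if $\X$ has what we call a cyclic set, and is AF otherwise (Theorem~\ref{dichotomy}). The AF case uses the classification theorem for nuclear C*-algebras, as do the examples of Mitscher and Spielberg \cite{MS} of AF algebras with non-AF groupoids.

In Section~6, we obtain our main result, Theorem~\ref{main}: \emph{the simple C*-algebras of subshifts over countable alphabets are exactly the infinite-dimensional simple unital AF algebras and the unital UCT Kirchberg algebras with free $K_1$-group, and two letters always suffice.} In particular, the AF case occurs for finite alphabets, although never when the shift is surjective. For instance, the binary sequences whose successive runs of zeros strictly increase in length give the CAR algebra.

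\section{Subshift algebras}

In this section, we fix notation and collect the results of \cite{B1,B2} that we use. Throughout, $R$ is a nonzero unital commutative ring, $K$ is a field, and $\N=\{0,1,\dots\}$.

Let $\alf$ be a discrete set and $\X\subseteq\alf^\N$ a nonempty closed set invariant under the shift $\sigma$. We discard the letters that do not occur in $\X$, and write $\omega$ for the empty word. For a word $\alpha$ and $S\subseteq\X$, put
\[\alpha S=\{\alpha x:x\in S\}\cap\X,\qquad \alpha^{-1}S=\{x\in\X:\alpha x\in S\}.\]
The cylinder of $\alpha$ is $Z_\alpha=\alpha\X$ and its follower set is $F_\alpha=\alpha^{-1}\X$. We write $C(\alpha,\beta)=\beta F_\alpha$, and $F_B=\bigcap_{\beta\in B}F_\beta$ for a finite set $B$ of words. All these sets are closed. The Boolean algebra $\U$ generated by the sets $C(\alpha,\beta)$ is stable under $S\mapsto\alpha S$ and $S\mapsto\alpha^{-1}S$. A subset of $\X$ is \emph{regular} if it meets only finitely many $Z_a$, $a\in\alf$. A function on $\X$ is \emph{$\U$-measurable} if it has finitely many level sets, all in $\U$.

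\begin{definition}[\cite{B1,B2}]
The algebra $\AR$ and the C*-algebra $\OX$ are universal for idempotents (projections) $p_S$, $S\in\U$, and elements $s_a,s_a^*$, $a\in\alf$, such that $S\mapsto p_S$ is a unital Boolean homomorphism, $s_as_a^*s_a=s_a$, $s_a^*s_as_a^*=s_a^*$, and $s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}$ for all words $\alpha,\beta$ occurring in $\X$. Here $s_{a_1\cdots a_n}=s_{a_1}\cdots s_{a_n}$ and $s_\omega=1$.
\end{definition}

We need the following facts.

\begin{enumerate}[(F1)]
\item We have $s_\alpha p_Ss_\alpha^*=p_{\alpha S}$ and $s_\alpha^*p_Ss_\alpha=p_{\alpha^{-1}S}$. The elements $s_\alpha p_Ss_\beta^*$ span $\AR$, which is $\Z$-graded by $|\alpha|-|\beta|$. For $R=\C$ it is a dense subalgebra of $\OX$.
\item The prefix replacements $\beta x\mapsto\alpha x$ induce a partial action of the free group on $\alf$ on the Stone dual $\widehat\U$. If $\G$ is its groupoid, then $\AR$ is the Steinberg algebra of $\G$ \cite[Sections~5 and~6]{B1}. Also $\OX=C_r^*(\G)$, by \cite[Theorem~6.1]{B2} and the gauge-invariant uniqueness theorem of that paper. Restriction to the units gives an expectation $E$, faithful on $\OX$, with $E(s_\alpha p_Ss_\beta^*)=\delta_{\alpha,\beta}\,p_{\alpha S}$.
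\item If $\alf$ is countable, then $\G$ is second countable and amenable (see the proof of \cite[Theorem~5.27]{B3}). Hence $\OX$ is separable and nuclear, and satisfies the UCT \cite{Tu}.
\item Let $M$ be the ring of $\U$-measurable functions $\X\to\Z$, and let $M_0$ consist of those with regular support. Define $\Phi\colon M_0\to M$ by
\[\Phi f(x)=\sum_{a:\,ax\in\X}f(ax).\]
Then $K_1(\OX)\cong\ker(1-\Phi)$ and $K_0(\OX)\cong\operatorname{coker}(1-\Phi)$, where $[p_S]$ corresponds to $1_S$ \cite[Theorem~5.1]{B2}.
\end{enumerate}

A \emph{translation} is a map $\beta x\mapsto\alpha x$ from $C(\alpha,\beta)$ to $C(\beta,\alpha)$, and the \emph{translates} of $S$ are the sets $\alpha(\beta^{-1}S)$. A \emph{piecewise translation} is an injection $S\to\X$ that agrees with a translation on each piece of a finite partition $S=\bigsqcup S_i$ in $\U$. Such maps are closed under composition. If $S'$ is the image, then $v=\sum s_{\alpha_i}s_{\beta_i}^*p_{S_i}$ satisfies $v^*v=p_S$ and $vv^*=p_{S'}$, in $\AR$ as well as in $\OX$. We write $[S]$ for the Murray--von Neumann class of $p_S$ in $\OX$.

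The next lemma is a form of \cite[Lemma~5.22]{B3}.

\begin{lemma}\label{basic}
Every nonempty $U\in\U$ contains a set $\gamma F_B$ with $B$ finite, $\gamma\in B$ and $F_B\neq\emptyset$.
\end{lemma}

\begin{proof}
Take $x\in\bigcap_iC(\alpha_i,\beta_i)\setminus\bigcup_jC(\mu_j,\nu_j)\subseteq U$. Choose a prefix $\gamma$ of $x$ so long that $\gamma=\beta_i\gamma_i$ for every $i$ and $Z_\gamma$ misses each of the closed sets $C(\mu_j,\nu_j)$. For $B=\{\gamma\}\cup\{\alpha_i\gamma_i\}_i$, we have $x\in\gamma F_B\subseteq U$.
\end{proof}

\section{Simplicity of subshift algebras}

We begin by restating the cofinality condition of \cite{B3} as a covering property. Note that $\bigcap_{\beta\in B}C(\beta\gamma,\alpha)=\alpha(\gamma^{-1}F_B)$.

\begin{definition}[{\cite[Definition~5.19]{B3}}]
The subshift $\X$ is \emph{compactly cofinal} if, for each finite $B$ with $F_B\ne\emptyset$, every net in $\X$ has a subnet lying in a single set $\alpha(\gamma^{-1}F_B)$.
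\end{definition}

\begin{lemma}\label{cover}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\X$ is compactly cofinal;
\item each nonempty $F_B$ has finitely many translates that cover $\X$;
\item each nonempty $U\in\U$ has finitely many translates that cover $\X$.
\end{enumerate}
If they hold and $\X$ is infinite, then every nonempty member of $\U$ is infinite.
\end{lemma}

\begin{proof}
A net is frequently in some member of any finite cover, so (ii) implies (i). If (ii) fails for $B$, choose a point outside the union of each finite family of translates of $F_B$. The resulting net eventually leaves every translate, so (i) fails. If $\gamma_0F_B\subseteq U$ as in Lemma~\ref{basic}, then $\gamma^{-1}F_B\subseteq(\gamma_0\gamma)^{-1}U$. Thus (ii) implies (iii), and the converse is trivial. The last assertion follows from (iii).
\end{proof}

\begin{lemma}\label{compress}
Suppose that every nonempty member of $\U$ is infinite.
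\begin{enumerate}[(i)]
\item For nonzero $b\in\AK$, there are $c,d\in\AK$ and $\emptyset\neq U\in\U$ with $cbd=p_U$.
\item For nonzero positive $b\in\OX$, there are $c\in\OX$ and $\emptyset\ne U\in\U$ with $c^*bc=p_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be a linear combination of elements $s_\alpha p_Cs_\beta^*$, and suppose that $E(b)$ equals $\lambda$ on a nonempty $S\in\U$. For $\alpha\ne\beta$, the equation $\alpha y=\beta y$ has at most one solution. Hence some $x\in S$ is not of the form $\alpha y=\beta y$ for any of the finitely many pairs $\alpha\neq\beta$ occurring in $b$. A small enough cylinder $Z\ni x$ then satisfies $\alpha^{-1}Z\cap\beta^{-1}Z=\emptyset$ for all these pairs. With $U=S\cap Z$, we get $p_Ubp_U=\lambda p_U$.

For (i), the function $b$ on $\G$ is nonzero at some arrow, so $E(bs_\beta s_\alpha^*)\ne0$ for some $\alpha,\beta$. Apply the first paragraph to $bs_\beta s_\alpha^*$.

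For (ii), assume $\|E(b)\|=1$, and take a self-adjoint $b_0$ in the dense subalgebra with $\|b-b_0\|<1/4$. The first paragraph gives $U\ne\emptyset$ and $\lambda>3/4$ with $\|p_Ubp_U-\lambda p_U\|<1/4$. Take $c=(p_Ubp_U)^{-1/2}$, computed in the corner $p_U\OX p_U$.
\end{proof}

\begin{theorem}\label{simple}
For a subshift $\X$ over an arbitrary alphabet, the following are equivalent:
\begin{enumerate}[(i)]
\item $\X$ is infinite and compactly cofinal;
\item $\OX$ is simple;
\item $\AK$ is simple.
\end{enumerate}
If $R$ is not a field, then $\AR$ is not simple.
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{compress}, a nonzero ideal contains some $p_U\ne0$. It then contains $p_S$ for each translate $S$ of $U$, and so contains $1$ by Lemma~\ref{cover}.

If $\X$ is not compactly cofinal, then by compactness the translates of some nonempty $U\in\U$ do not cover $\widehat\U$. Their union is a nontrivial open invariant set, which gives a nontrivial ideal in both algebras. If $\X$ is finite, both algebras act on a finite-dimensional space with basis $\{\delta_x\}_{x\in\X}$, by $s_a\delta_x=\delta_{ax}$ for $x\in F_a$ and $s_a\delta_x=0$ otherwise. They are infinite-dimensional, having nonzero elements of every degree, and so they are not simple. Finally, if $I$ is a nontrivial ideal of $R$, the $I$-valued functions on $\G$ form a nontrivial ideal of $\AR$.
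\end{proof}

\section{Towers and finite-dimensional subalgebras}

Throughout this section, $\X$ is infinite and compactly cofinal. Our aim is to approximate its algebras by finite-dimensional ones, away from a small set.

For a finite set $\alf_0\subseteq\alf$, an \emph{$\alf_0$-move} passes from $y$ to $ay$ or from $ay$ to $y$, where $a\in\alf_0$ and $ay\in\X$. For $S\in\U$, let $S^{(r)}\in\U$ be the set of points at most $r$ such moves away from $S$. It is a union of at most $(2|\alf_0|+1)^r$ images of subsets of $S$ under translations. Therefore
\begin{equation}\label{ball}
[S^{(r)}]\le(2|\alf_0|+1)^r[S].
\end{equation}

\begin{lemma}\label{divide}
Let $U_0\in\U$ be nonempty and $k\geq1$.
\begin{enumerate}[(i)]
\item Some nonempty $U\in\U$ has $k$ disjoint images in $U_0$ under piecewise translations. In particular, $k[U]\le[U_0]$.
\item For $S\in\U$, there is a $*$-homomorphism $\psi\colon M_k(\C)\to p_S\OX p_S$ with $[p_S-\psi(1)]\le k[U_0]$.
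\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $U_0$ is infinite, cylinders cut out $k$ disjoint nonempty subsets of it. By Lemma~\ref{cover}, any nonempty member of $\U$ has a nonempty subset in $\U$ that can be translated into any other. Shrink the first of the $k$ sets repeatedly.

(ii) For $0\le f\in M$, put $[f]=\sum_{l\ge1}[\{f\ge l\}]$. This is additive in $f$. Partition $S$ into finitely many pieces that can be translated into $U_0$. This gives $[S]=[f]$ with $f$ supported in $U_0$. Write $f=kq+r$ with $0\le r<k$. Then $[S]=k[q]+[r]$ and $[r]\le k[U_0]$, which yields $\psi$.
\end{proof}

\begin{lemma}\label{tower}
For every nonempty $U\in\U$, there are $W\in\U$ and $L\in\N$ such that:
\begin{enumerate}[(i)]
\item a piecewise translation maps $W$ onto $U$;
\item $\X\setminus W$ is regular;
\item for each $x\in\X$, one of $x,\sigma x,\dots,\sigma^Lx$ lies in $W$.
\end{enumerate}
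\end{lemma}

\begin{proof}
By Lemma~\ref{cover}, there is a finite $\alf_1\subseteq\alf$ such that all points are within a bounded number of $\alf_1$-moves of $U$. Order the $2|\alf_1|$ kinds of move. For $x\notin U$, let $x^+$ be the result of the first move that decreases the distance to $U$. Iterating $x\mapsto x^+$ gives a map $\pi\colon\X\to U$, which agrees with a translation on each piece of a finite partition in $\U$. With the edges $\{x,x^+\}$, the fibres of $\pi$ are trees, of cardinality at most some $L$.

The move defining an edge presents it as $\{y,\sigma y\}$, where $y$ begins with a letter of $\alf_1$. Call this $y$ the \emph{tail} of the edge. A tail determines its edge. The set $T$ of tails is a regular member of $\U$, and we put $W=\X\setminus T$. A tree has one more vertex than it has edges, so each fibre contains exactly one point of $W$. Thus $\pi|_W$ is a bijection onto $U$, which proves (i).

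While the forward orbit of $x$ remains in $T$, it crosses edges of the tree containing $x$, always starting from the tail. Each edge has only one tail, so this path does not backtrack. It therefore reaches $W$ in at most $L$ steps.
\end{proof}

Fix such a $W$ and a finite family $\mathcal P\subseteq\U$. For $w\in W$, let $\Lambda(w)$ be the set of words $\alpha$ such that $\alpha w\in\X$ and $\sigma^j(\alpha w)\notin W$ for all $j<|\alpha|$. By (ii) and (iii), these words come from one finite set. Choose a finite partition $W=\bigsqcup V_i$ in $\U$ such that $\Lambda(w)=\Lambda_i$ is constant on $V_i$, and each $\alpha V_i$, $\alpha\in\Lambda_i$, is contained in or disjoint from each member of $\mathcal P$. The sets $\alpha V_i$ partition $\X$. Hence
\[e^i_{\alpha\beta}=s_\alpha p_{V_i}s_\beta^*\qquad(\alpha,\beta\in\Lambda_i)\]
are matrix units. They span a unital finite-dimensional subalgebra $\B$ of $\AK$, or of $\OX$, which we call a \emph{tower algebra}. It contains $p_S$ for $S\in\mathcal P$. It also contains the elements
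\[s_a'=(1-p_W)s_a=\sum_i\sum_{\alpha:\,a\alpha\in\Lambda_i}e^i_{a\alpha,\alpha}\]
and their adjoints $s_a^*(1-p_W)$.

Let $b$ be a polynomial of degree at most $r$ in the elements $p_S,s_a,s_a^*$, with $S\in\mathcal P$ and $a\in\alf_0$. Its \emph{truncation} $b'\in\B$ is obtained by replacing $s_a,s_a^*$ with $s_a',s_a'^{*}$. A sequence of at most $r$ moves that starts outside $W^{(r)}$ never meets $W$, so
\begin{equation}\label{trunc}
(b-b')(1-p_{W^{(r)}})=0.
\end{equation}

\begin{proposition}\label{Zstable}
If $\alf$ is countable, then $\OX$ is $\JS$-stable.
\end{proposition}

\begin{proof}
We use the criterion of Hirshberg and Orovitz \cite[Theorem~4.1]{HO}. A simple separable unital nuclear C*-algebra $A\neq\C$ is $\JS$-stable if, for each $n$ and each nonzero positive $b\in A$, there are completely positive contractive order zero maps $\varphi\colon M_n(\C)\to A$ such that $1-\varphi(1)$ is Cuntz subequivalent to $b$ and $\varphi$ commutes arbitrarily well, on the unit ball, with any prescribed finite set. It is enough to treat the generators $p_S$, $S\in\mathcal P$, and $s_a$, $a\in\alf_0$, for finite $\mathcal P$ and $\alf_0$.

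Fix $m\ge1$ and put $\kappa=(2|\alf_0|+1)^m$. By Lemma~\ref{compress}, $p_{U_0}\precsim b$ for some nonempty $U_0$. Choose $U\ne\emptyset$ with $(\kappa+1)[U]\le[U_0]$, and take $W$ from Lemma~\ref{tower}. Using distances in $\alf_0$-moves, define the $\U$-measurable function
\[g(x)=\min\{1,\operatorname{dist}(x,W^{(1)})/m\}.\]
It vanishes on $W^{(1)}$, equals $1$ outside $W^{(m)}$, and changes by at most $1/m$ under a move. Let $\B$ be a tower algebra containing $g$ and the $p_S$, $S\in\mathcal P$. By Lemma~\ref{divide}, there are $*$-homomorphisms $\psi_i\colon M_n(\C)\to p_{V_i}\OX p_{V_i}$ with $\sum_i|\Lambda_i|\,[p_{V_i}-\psi_i(1)]\le[U]$. Then
\[\psi(x)=\sum_i\sum_{\alpha\in\Lambda_i}s_\alpha\psi_i(x)s_\alpha^*\]
is a $*$-homomorphism commuting with $\B$, and $[1-\psi(1)]\le[U]$.

The map $\varphi=g\psi$ is completely positive, contractive and of order zero, and it commutes with $p_S$ for $S\in\mathcal P$. For $a\in\alf_0$, the element $s_a-s_a'=p_Ws_ap_{a^{-1}W}$ is annihilated by $g$ on both sides. Hence $[\varphi(x),s_a]=\psi(x)[g,s_a']$, which has norm at most $\|x\|/m$. Finally, $1-\varphi(1)\le p_{W^{(m)}}+(1-\psi(1))$, and the latter is Cuntz subequivalent to $p_{U_0}$ by \eqref{ball}.
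\end{proof}

\section{The dichotomy for simple subshift algebras}

We continue to assume that $\X$ is infinite and compactly cofinal. The following notion takes the place of a cycle in a graph.

\begin{definition}
A \emph{cyclic set} of $\X$ is a nonempty regular set $C\in\U$ with $C\subseteq\sigma(C)$.
\end{definition}

\begin{proposition}\label{infinite}
If $\X$ has a cyclic set, then for every nonempty $U\in\U$ there is a piecewise translation of $\X$ into $U$.
\end{proposition}

\begin{proof}
Let $C$ be cyclic, and order the finitely many letters that begin its points. For $x\in C$, put $\rho(x)=ax$, where $a$ is the first letter with $ax\in C$. Then $\rho\colon C\to C$ is a piecewise translation and $\sigma\rho=\mathrm{id}$.

We claim that $\rho$ is not onto. Otherwise $\sigma$ maps $C$ bijectively onto itself, and only finitely many letters occur in the points of $C$. By Lemma~\ref{basic}, $C$ contains some nonempty $F_B$. Write $\X=\bigcup_i\alpha_iS_i$, a finite union with $S_i=\gamma_i^{-1}F_B$. The $S_i$ are closed in $\X$ and contained in $C$, so they are compact. For $n\ge\max|\alpha_i|$,
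\[C=\sigma^n(C)\subseteq\bigcup_i\sigma^{n-|\alpha_i|}(S_i)\subseteq C.\]
Thus $C$ is compact and $\sigma|_C$ is a homeomorphism. By uniform continuity of its inverse, there is $k$ such that $x_1\cdots x_k$ determines $x_0$ for $x\in C$. The number of words of each length in $C$ is then bounded, so $C$ is finite. This contradicts Lemma~\ref{cover}.

Hence $S=C\setminus\rho(C)$ is nonempty, and the sets $\rho^j(S)$ are pairwise disjoint. Take $W$ and $L$ from Lemma~\ref{tower}. For $x\in S$, any $L+1$ consecutive terms of $(\rho^jx)_j$ are, in reverse order, part of a forward orbit, so one of them lies in $W$. Divide $\N$ into blocks of length $L+1$. For each block, send $x$ to its first term in that block that lies in $W$. This gives infinitely many piecewise translations $S\to W$ with disjoint images. By Lemma~\ref{cover}, $\X$ splits into finitely many pieces that can be translated into $S$. So a piecewise translation maps $\X$ into $W$, and hence into $U$.
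\end{proof}

\begin{lemma}\label{measure}
Suppose that $\X$ has no cyclic set. Then:
\begin{enumerate}[(i)]
\item there is a translation-invariant finitely additive probability measure $\mu$ on $\U$, and $\mu(U)>0$ for all $U\ne\emptyset$;
\item $\alf$ is countable;
\item $K_1(\OX)=0$ and $K_0(\OX)$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a real $\U$-measurable $h$ with regular support satisfies $\Phi h-h\ge\varepsilon>0$. The set $C=\{h>0\}$ satisfies $C\subseteq\sigma(C)$, so it is empty. Then $f=-h$ satisfies $0\le\Phi f\le f-\varepsilon$. In particular $f\geq\varepsilon$, the alphabet is finite, and $\Phi f\le\lambda f$ for some $0\le\lambda<1$. This gives $\varepsilon\le f(x)\le\Phi^nf(\sigma^nx)\le\lambda^n\max f$ for all $n$, which is absurd.

So the space of functions $\Phi h-h$ misses the open cone of strictly positive $\U$-measurable functions. The Hahn--Banach theorem gives a state vanishing on that space, that is, a measure $\mu$ with $\mu(aS)=\mu(S)$ for $S\subseteq F_a$. It is invariant under translations, and is positive on nonempty sets by Lemma~\ref{cover}. Since the $Z_a$ are disjoint, (ii) follows.

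Let $h\in M_0$. If $\Phi h=h$, the support of $h$ is cyclic or empty, so $h=0$. If $h-\Phi h=nf$ with $f\in M$ and $n\geq1$, the same argument applies to the support of $h$ modulo $n$. Thus $h=nh'$ with $h'\in M_0$, and $f=h'-\Phi h'$. Now (iii) follows from (F4).
\end{proof}

\begin{theorem}\label{dichotomy}
Let $\X$ be an infinite compactly cofinal subshift over an arbitrary alphabet.
\begin{enumerate}[(i)]
\item If $\X$ has a cyclic set, then $\OX$ and $\AK$ are purely infinite and simple.
\item If $\X$ has no cyclic set, then the alphabet is countable, $\OX$ is a simple AF algebra, and $\AK$ is simple and stably finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{compress} and Proposition~\ref{infinite}, for every nonzero $b$ in either algebra there are $c,d$ with $cbd=1$. Both algebras have nontrivial idempotents, so they are purely infinite and simple (see \cite[Theorem~1.6]{AGP} for rings).

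(ii) Let $\mu$ be as in Lemma~\ref{measure}. Then $\mu\circ E$ is a tracial state on $\OX$. By (F3) and Proposition~\ref{Zstable}, $\OX$ is simple, separable, nuclear, stably finite and $\JS$-stable, and satisfies the UCT. Such an algebra has stable rank one and weakly unperforated $K_0$-group. Moreover, it has real rank zero if the image of $K_0$ is uniformly dense in the space of continuous affine functions on its trace simplex \cite[Section~4 and Theorems~6.7 and~7.2]{Ror}.

Let $\Gamma$ be the closure of that image, and write $\widehat b(\tau)=\tau(b)$. By Lemma~\ref{divide}, $\widehat{p_S}/k\in\Gamma$ for all $S\in\U$ and $k\geq1$. So $\Gamma$ contains all real multiples of $\widehat{p_S}$. It therefore contains $\widehat c$ for every self-adjoint element $c$ of a tower algebra. Let $b$ be a self-adjoint polynomial in the generators. By \eqref{ball} and \eqref{trunc}, its truncation satisfies $|\tau(b)-\tau(b')|\le C\,\tau(p_W)$ for all tracial states $\tau$, with $C$ independent of $W$. Lemmas~\ref{divide} and~\ref{tower} make $\tau(p_W)$ uniformly small. Taking the real part of $b'$, we get $\widehat b\in\Gamma$. These functions $\widehat b$ are dense, so $\OX$ has real rank zero.

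Real rank zero and stable rank one imply that $K_0(\OX)$ has the Riesz property. Being simple, weakly unperforated and torsion-free, it is unperforated. By the Effros--Handelman--Shen theorem \cite{Eff}, it is the ordered $K_0$-group, with unit, of a simple unital AF algebra $D$. Since there are nonzero projections of arbitrarily small trace, $D$ is infinite-dimensional, and hence $\JS$-stable. Both $D$ and $\OX$ have trivial $K_1$. Both are exact, of real rank zero and of stable rank one, so their tracial states correspond bijectively to the states on $K_0$ (see \cite{RorB}). Thus their Elliott invariants agree. Simple separable unital nuclear $\JS$-stable C*-algebras satisfying the UCT are classified by this invariant \cite{GLN,EGLN,TWW,CETWW}, so $\OX\cong D$.

Finally, suppose that $A=\AK$ is not stably finite. Then $A^k\cong A^k\oplus P$ for some $k$ and some module $P\ne0$. By simplicity, $A$ is a summand of a power of $P$, so $A^{k+1}$ is a summand of $A^k$. Hence $yz=1_{k+1}$ for matrices $y,z$ over $A$ of sizes $(k+1)\times k$ and $k\times(k+1)$. Express their entries as polynomials of degree at most $r$ in finitely many generators. Choose $W$ so small that $S=\X\setminus W^{(2r)}$ has $\mu(S)>k/(k+1)$, and truncate into a tower algebra $\B\cong\bigoplus_iM_{\Lambda_i}(K)$ containing $p_S$. By \eqref{trunc}, $y'z'p_S=p_S1_{k+1}$. The rank function $\sum_i\mu(V_i)\operatorname{rank}_i$ on matrices over $\B$ now gives $(k+1)\mu(S)\le k$, a contradiction.
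\end{proof}

\begin{corollary}\label{finite}
Suppose that $\alf$ is finite and $\OX$ is simple. Then $\OX$ is purely infinite if $\sigma^n(\X)=\sigma^{n+1}(\X)$ for some $n$, and is AF otherwise.
\end{corollary}

\begin{proof}
The set $\sigma^n(\X)=\bigcup_{|\beta|=n}F_\beta$ lies in $\U$, and is cyclic if it equals $\sigma^{n+1}(\X)$. Conversely, a cyclic set lies in the shift-invariant set $\bigcap_k\sigma^k(\X)$. Finitely many of its translates cover $\X$, so $\sigma^n(\X)\subseteq\bigcap_k\sigma^k(\X)$ for large $n$.
\end{proof}

\section{Realization by binary subshifts}

In this section, $\alf=\{0,1\}$, so $M_0=M$. We construct subshifts with prescribed algebras, computing $K$-theory by means of the following lemma.

\begin{lemma}\label{subring}
Let $N\subseteq M$ be a $\Phi$-invariant subring containing every $1_{F_\beta}$. For each $f\in M$, we have $\Phi^nf\in N$ for large $n$. The inclusion $N\subseteq M$ induces isomorphisms on the kernel and cokernel of $1-\Phi$.
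\end{lemma}

\begin{proof}
The group $M$ is spanned by the indicators of finite intersections of sets $C(\alpha,\beta)$. A nonempty such intersection has the form $\gamma F_B$ with $\gamma\in B$, and $\Phi^{|\gamma|}1_{\gamma F_B}=1_{F_B}\in N$. So $\Phi$ is locally nilpotent on $M/N$, and $1-\Phi$ is bijective there. Apply the snake lemma.
\end{proof}

\subsection{Kirchberg algebras}

We start from a graph with the required $K$-groups. Such graphs are due to Szyma\'nski \cite{Szy}. We include a construction because we need to control the class of one vertex.

\begin{lemma}\label{graph}
Let $\Gamma_0,\Gamma_1$ be countable abelian groups with $\Gamma_1$ free, and let $g\in\Gamma_0$. There is a countable, row-finite, strongly connected graph with vertex set $V$, and a vertex $v_0$, such that the map
\[\Delta\colon\Z^{(V)}\to\Z^{(V)},\qquad\Delta v=v-\sum_{s(e)=v}r(e),\]
has kernel $\Gamma_1$ and cokernel $\Gamma_0$, with $-v_0$ representing $g$.
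\end{lemma}

\begin{proof}
Take a surjection $\Z^{(\N)}\to\Gamma_0$ that sends the basis vector of index $0$ to $g$ and whose kernel has infinite rank. There is an endomorphism $(m_{ij})$ of $\Z^{(\N)}$ with image this kernel and with kernel isomorphic to $\Gamma_1$. Write $m_{ij}=m_{ij}^+-m_{ij}^-$, where $(m^\pm_{ij})$ are column-finite matrices over $\N$ and $m_{ij}^\pm\ge1$ for $i\le j+1$.

Let $V=\{x_j,y_j:j\in\N\}$. The vertex $y_j$ emits two loops and one edge to $x_j$. The vertex $x_j$ emits one loop, $m_{ij}^+$ further edges to $x_i$, and $m_{ij}^-$ edges to $y_i$. This graph is strongly connected. We have $-\Delta y_j=x_j+y_j$, and $-\Delta x_j\equiv\sum_im_{ij}x_i$ modulo the elements $x_i+y_i$. So $\Delta$ has the same kernel and cokernel as $(m_{ij})$, and we may take $v_0=y_0$.
\end{proof}

\begin{proposition}\label{kirchberg}
Every unital UCT Kirchberg algebra with free $K_1$-group is isomorphic to $\OX$ for a subshift $\X\subseteq\{0,1\}^\N$.
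\end{proposition}

\begin{proof}
Apply Lemma~\ref{graph} to the $K$-groups and the class of the unit. Add a new vertex $t$ and one edge from $v_0$ to $t$. Give the edges $e$ distinct integers $n(e)\ge1$, and put $c(e)=0^{n(e)}1$. For $v\in V$, let $J_v$ consist of the sequences that either equal $c(e_1)c(e_2)\cdots$ for an infinite path from $v$, or begin with $c(e_1)\cdots c(e_k)$ for a path from $v$ to $t$. These sets are pairwise disjoint and consist of sequences beginning with $0$. They are closed, by row-finiteness. Define the subshift
\[\X=\{x\in\{0,1\}^\N:\sigma^{i+2}x\in J_{v_0}\text{ whenever }x_i=x_{i+1}=1\}.\]
Put $H_t=F_1$, and $H_v=J_v\cap\X$ for $v\in V$. Directly from the definition,
\begin{equation}\label{states}
F_0=\X,\qquad H_t=0\X\sqcup1H_{v_0},\qquad H_v=\bigsqcup_{s(e)=v}c(e)H_{r(e)}\subseteq H_t\quad(v\in V).
\end{equation}
Let $P_{k,v}=0^k1H_v$, for $k\in\N$ and $v\in V\cup\{t\}$.

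We next find the follower sets. Let $\beta$ occur in $\X$. The code of a path does not contain $11$, so every occurrence of $11$ in $\beta$, except possibly the last, is followed within $\beta$ by the code of a complete path to $t$. If this also holds for the last occurrence, or if there is none, then $F_\beta$ is $\X$ or $H_t$. Otherwise $\beta$ ends in $11c(e_1)\cdots c(e_k)0^j$ for a path, possibly empty, from $v_0$ to some $v\in V$. In that case
\[F_\beta=\bigsqcup_{s(e)=v,\ n(e)\ge j}P_{n(e)-j,\,r(e)}.\]
In particular, each $H_v$ is a follower set, so $P_{k,v}\in\U$.

Any two of the sets $P_{k,v}$ are nested or disjoint, and $H_t=(\X\setminus P_{0,t})\sqcup P_{0,v_0}$. Hence a nonempty $F_B$ is $\X$, or $H_t$, or a finite union of sets $P_{k,v}$. Following a path to $t$ and then reading $0$, we find in each case a word $\gamma$ with $\gamma^{-1}F_B=\X$. So $\X$ is compactly cofinal. It is infinite, and it is itself a cyclic set because $F_0=\X$. By Theorem~\ref{dichotomy} and (F3), $\OX$ is a UCT Kirchberg algebra.

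Let $N$ be the span of $1_\X$ and the $1_{P_{k,v}}$. It satisfies the hypotheses of Lemma~\ref{subring}, since
\[\Phi1_\X=1_\X+1_{H_t},\qquad\Phi1_{P_{k+1,v}}=1_{P_{k,v}},\qquad\Phi1_{P_{0,v}}=1_{H_v}.\]
The spanning set is a basis: evaluate a relation at $0^\infty$, then at the points $0^k10^\infty$, and note that the remaining sets are nonempty and disjoint. The map $1-\Phi$ takes the span of the $1_{P_{k+1,v}}$ isomorphically onto the span of the differences $1_{P_{k+1,v}}-1_{P_{k,v}}$. Pass to the quotients by these two subgroups, writing $o$ for $1_\X$ and $v$ for $1_{P_{0,v}}$. By \eqref{states}, the induced endomorphism of $\Z^{(V\cup\{t,o\})}$ is
\[o\mapsto t-o-v_0,\qquad t\mapsto2t-o-v_0,\qquad v\mapsto v-\sum_{s(e)=v}r(e)\quad(v\in V).\]
The first two images form a basis of $\Z t\oplus\Z(o+v_0)$. Passing to quotients once more leaves $\Delta$, with $o$ identified with $-v_0$. So $\OX$ has the prescribed $K$-groups and unit class, and the Kirchberg--Phillips theorem (see \cite{RorB}) completes the proof.
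\end{proof}

\subsection{AF algebras}

Let $Q\colon\N\to\N$ satisfy $Q(k)\le k$ and $Q(k)\to\infty$. Let $\X_Q$ be the subshift with forbidden words $0^{Q(k)}10^k1$, $k\in\N$. Write a binary sequence as $0^{k_0}10^{k_1}1\cdots$, where the list $(k_i)$ is finite if the sequence ends in $0^\infty$. It belongs to $\X_Q$ exactly when
\[k_i<Q(k_{i+1})\quad\text{for all consecutive terms of the list.}\]
In particular, the list is strictly increasing. A rule of this kind, imposed on the positions of the ones rather than on the gaps between them, defines the generalized odometers of \cite{BKS}. Cortez and Rivera-Letelier used those to realize dimension groups \cite{CR}.

For $\X=\X_Q$, put $Y_j=F_{0^j}$ and $G_k=F_{0^k1}$. The set $G_k$ consists of $0^\infty$ and the points with $Q(k_0)>k$. So the $G_k$ are clopen and infinite, and they decrease to $\{0^\infty\}$. We have
\begin{equation}\label{YG}
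Y_j\cap Z_{0^i1}=0^i1G_{i+j},\qquad Y_j\cap Z_{0^i}=0^iY_{i+j}.
\end{equation}
Thus the $Y_j$ decrease, they are clopen away from $0^\infty$, and each $Y_j\setminus Y_{j+1}$ accumulates at $0^\infty$. If $\beta$ occurs in $\X$ and ends with a $1$ followed by $0^j$, and $k$ is the length of the run of zeros before that $1$, then $F_\beta=(0^j)^{-1}G_k$. Hence every nonempty follower set is the intersection of some $Y_j$ with a clopen neighbourhood of $0^\infty$.

\begin{lemma}\label{QAF}
For $\X=\X_Q$, the algebra $\OX$ is simple and AF.
\end{lemma}

\begin{proof}
By the above, each nonempty $F_B$ contains $0^iY_n$ for some $i,n$. Since the list $(k_i)$ is strictly increasing, $0^n$ occurs in every point of $\X$ within a prefix of bounded length. So finitely many sets $\alpha0^nY_n$ cover $\X$, and the infinite subshift $\X$ is compactly cofinal.

By Lemma~\ref{basic}, a cyclic set would contain a point $x$ in which some word $10^k1$ occurs. If $\alpha x\in\X$, the runs of zeros before this occurrence have strictly increasing lengths less than $k$, so $|\alpha|$ is bounded. But a point of a cyclic set has arbitrarily long extensions to the left. Now apply Theorem~\ref{dichotomy}.
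\end{proof}

To choose $Q$, we need a Bratteli diagram in which the multiplicities are monotone.

\begin{lemma}\label{diagram}
Every infinite-dimensional simple unital AF algebra has a Bratteli diagram with totally ordered vertex sets $V_n$, $|V_0|=1$, such that the number $m_n(v,w)$ of edges from $w\in V_{n-1}$ to $v\in V_n$ is at least $2$ and is nondecreasing in $v$.
\end{lemma}

\begin{proof}
Telescope a diagram so that its $K_0$-group is $\varinjlim\Z^{I_k}$, where $I_0$ is a single vertex representing the unit and all multiplicities are at least $2$. We compare vectors entrywise. Strict inequalities persist at later levels.

Fix a level $k$, with basis $w_1,\dots,w_p$. We construct, at a later level $k'$, vectors $c_1>c_2>\dots>c_{2p}>0$ with $w_j=n_jc_{2j-1}+c_{2j}$ for integers $n_j\ge2$. Put $n_1=2$. For $j>1$, having found $c_{2j-2}$, choose $n_j\ge2$ with $w_j\le n_jc_{2j-2}$. In either case, move to a level where all entries of $w_j$ exceed $n_j^2+n_j$, and divide them by $n_j$ with remainders in $\{1,\dots,n_j\}$. The quotient $c_{2j-1}$ and the remainder $c_{2j}$ satisfy the required inequalities.

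Put $c_{2p+1}=0$, and define $\Z^{I_k}\xrightarrow{\xi}\Z^{2p}\xrightarrow{\eta}\Z^{I_{k'}}$ by
\[\xi(w_j)=n_j\sum_{i\ge2j-1}e_i+\sum_{i\ge2j}e_i,\qquad\eta(e_i)=c_i-c_{i+1}.\]
Then $\eta\xi$ is the connecting map. Each $\xi(w_j)$ is a nonnegative nondecreasing vector, all entries of $\xi(w_1)$ are at least $2$, and all entries of $\eta(e_i)$ are positive. Repeating the construction from $k=0$ gives maps $\xi_n,\eta_n$. The maps $\xi_1,\ \xi_2\eta_1,\ \xi_3\eta_2,\dots$ define the desired diagram.
\end{proof}

\begin{proposition}\label{AF}
Every infinite-dimensional simple unital AF algebra $D$ is isomorphic to $\OX$ with $\X=\X_Q$, for some $Q$.
\end{proposition}

\begin{proof}
Take a diagram as in Lemma~\ref{diagram}, and let $*_n$ be the last vertex of $V_n$. For $v\in V_n$, put $d(v)=\sum_wm_n(v,w)-1$, and let $d_n=d(*_n)\geq1$. By monotonicity, there is a list $\lambda_n(0),\dots,\lambda_n(d_n)$ in $V_{n-1}$, with $\lambda_n(0)=*_{n-1}$, such that each $w$ occurs $m_n(v,w)$ times among $\lambda_n(0),\dots,\lambda_n(d(v))$. Number the edges into $v$ from $0$ to $d(v)$, so that edge $i$ has source $\lambda_n(i)$. An infinite path is then determined by its sequence of indices $(i_n)_{n\geq1}$, since its $n$th vertex is $v_n=\lambda_{n+1}(i_{n+1})$. A sequence with $0\le i_n\le d_n$ defines a path exactly when $i_n\le d(v_n)$ for all $n$. This inequality is automatic if $i_n=0$ or $i_{n+1}=0$.

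\emph{Choice of $Q$.} Let $\ell_0=0$ and $\ell_n=d_1+\dots+d_n$. Each element of $\N$ is uniquely of the form $\langle n,i\rangle=\ell_{n-1}+i-1$, with $n\ge1$ and $1\le i\le d_n$. Define
\[Q\langle1,i\rangle=0,\qquad Q\langle n+1,i\rangle=\ell_{n-1}+d(\lambda_{n+1}(i))\quad(n\geq1).\]
Then $Q(k)\le k$ and $Q(k)\to\infty$. Moreover, $\langle n,i\rangle<Q\langle n',i'\rangle$ holds exactly when $n'\ge n+2$, or $n'=n+1$ and $i\le d(\lambda_{n+1}(i'))$. Send a path to the point whose list $(k_j)$ consists of the numbers $\langle n,i_n\rangle$ with $i_n\ne0$. This is a bijection onto $\X=\X_Q$. It is continuous, because the first $n$ edges determine the first $\ell_n$ symbols. We use this homeomorphism to identify the two spaces.

For $k=\langle n,i\rangle$, the set $G_k$ consists of the paths with $i_1=\dots=i_n=0$ and $d(v_n)\ge i$. On $G_k$, prefixing $0^k1$ replaces $i_n$ by $i$. It changes only the first $n$ edges and preserves $v_n$.

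\emph{The group $K_0$.} Let $m\colon C(\X,\Z)\to K_0(D)$ send the indicator of the cylinder of a finite path ending at $v$ to the class of $v$. By the previous paragraph,
\begin{equation}\label{invariance}
m(1_{0^k1S})=m(1_S)\quad\text{for clopen }S\subseteq G_k.
\end{equation}
Also, the cylinder of any finite path ending at $v$ is obtained by prefixing a word to the cylinder of the path to $v$ with all indices zero. So all these cylinders have the same class in $K_0(\OX)$. This defines a positive unital homomorphism $\iota\colon K_0(D)\to K_0(\OX)$, and $\iota(m(f))$ is the class of $f$ for $f\in C(\X,\Z)$.

Consider
\[N=C(\X,\Z)\oplus\bigoplus_{j\ge1}\Z1_{Y_j}.\]
The sum is direct because each $Y_j\setminus Y_{j+1}$ accumulates at $0^\infty$. The elements of $N$ are the functions that are locally constant away from $0^\infty$ and agree near $0^\infty$ with a combination of the $1_{Y_j}$, $j\geq0$. Hence $N$ is a ring containing every $1_{F_\beta}$. It is spanned by the $1_{Y_j}$ and the $1_{0^k1S}$, with $S\subseteq G_k$ clopen. We have $\Phi1_{Y_j}=1_{Y_{j+1}}+1_{G_j}$, while $\Phi1_{0^k1S}$ is $1_{0^{k-1}1S}$ if $k\ge1$ and $1_S$ if $k=0$. So Lemma~\ref{subring} applies.

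Extend $m$ to $N$ by $m(1_{Y_j})=m(1_{Z_{0^j}})$. From \eqref{invariance} and $Z_{0^j}=Z_{0^{j+1}}\sqcup0^j1G_j$, we get $m\Phi=m$. Thus $m$ descends to $K_0(\OX)$, and $m\iota=\mathrm{id}$. Since $Z_{0^j}=0^jY_j$ has the same class as $Y_j$, we also have $\iota m=\mathrm{id}$.

\emph{The order.} Let $0\le f\in N$. For large $i$, we can write
\[f=f1_{\X\setminus Z_{0^i}}+\sum_{j=0}^Jc_j1_{Y_j\cap Z_{0^i}}.\]
The partial sums $c_0+\dots+c_j$ are values of $f$, so they are nonnegative. By \eqref{YG}, the last sum has the same class as the nonnegative continuous function $\sum_jc_j1_{Z_{0^{i+j}}}$. Hence $m(f)\ge0$.

Now let $\theta$ be a state on $K_0(D)$. The formula $f\mapsto\theta(m(\Phi^nf))$, for large $n$, is a positive $\Phi$-invariant functional on $M$. It is therefore an invariant probability measure, and composing with $E$ gives a trace on $\OX$ that induces $\theta\circ m$. This trace is faithful, by simplicity. So if $x\in K_0(\OX)$ is positive and nonzero, then $\theta(m(x))>0$ for every $\theta$. In a simple dimension group, this implies that $m(x)$ is positive \cite[Chapter~4]{Eff}. Thus $\iota$ is an isomorphism of ordered groups with unit. By Lemma~\ref{QAF} and Elliott's classification of AF algebras, $\OX\cong D$.
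\end{proof}

\begin{example}
The diagram with one vertex and two edges at each level gives $Q(k)=k$. So the subshift of sequences $0^{k_0}10^{k_1}1\cdots$ with $k_0<k_1<\cdots$ has $\OX\cong M_{2^\infty}$. Its groupoid is not AF, since the fixed point $0^\infty$ gives nontrivial isotropy.
\end{example}

\subsection{The classification}

Combining the previous results, we obtain the following.

\begin{theorem}\label{main}
For a C*-algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is simple and isomorphic to $\OX$ for a subshift $\X$ over a countable alphabet;
\item $A\cong\OX$ for an infinite compactly cofinal subshift $\X\subseteq\{0,1\}^\N$;
\item $A$ is an infinite-dimensional simple unital AF algebra, or a unital Kirchberg algebra that satisfies the UCT and has free $K_1$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{simple} shows that (ii) implies (i). Together with Propositions~\ref{kirchberg} and~\ref{AF}, it shows that (iii) implies (ii).

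Assume (i). By Theorems~\ref{simple} and~\ref{dichotomy} and (F3), $A$ is an infinite-dimensional AF algebra or a UCT Kirchberg algebra. Since $\U$ is countable, $M$ is the union of a sequence of finitely generated free groups, each a direct summand of the next. So $M$ is free, and by (F4) so is its subgroup $K_1(A)$.
\end{proof}

\begin{remark}
A simple Leavitt path algebra is purely infinite or locally matricial \cite{AAS}. This dichotomy fails for subshift algebras over a field. For $\X=\X_Q$, the algebra $\AK$ is simple and stably finite by Theorem~\ref{dichotomy}. It is generated by $s_0,s_1,s_0^*,s_1^*$ and is infinite-dimensional, so it is not locally matricial. We do not classify the algebras $\AK$ up to isomorphism, nor the purely infinite C*-algebras that arise from uncountable alphabets.
\end{remark}

\end{document}
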